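\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Hamiltonian Thermostats That Conduct Heat: \\
Two-Temperature $\phi^4$ Chains with Scale-Free Logarithmic Reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of two-temperature $\phi^4$ chains have led to the conclusion that Hamiltonian thermostats cannot sustain a flow of heat. We prove that the four types tested must fail, and then show that the general conclusion is false. Our counterexample is a smooth time-independent Hamiltonian with one extra degree of freedom per reservoir. It combines Nos\'e's logarithmic potential with a fixed, scale-free, random coupling to an end particle. The interior particles obey Newton's equations. At unequal temperatures almost every trajectory carries a steady, strictly positive flux through every bond. This holds for all chain lengths and temperatures, with independent reservoirs, if the quartic tethers become harmonic beyond an arbitrarily large displacement. For purely quartic tethers it holds with a weakly coupled hot reservoir which switches off at high energy.
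\end{abstract}

\maketitle

\section{Introduction}

A steady current of heat requires a source and a sink. In molecular dynamics these are often supplied by Gaussian or Nos\'e-Hoover friction forces. So long as there is only {\em one} temperature, both kinds of friction can be derived from Hamiltonians\cite{Nose,DM}. In 2007 Hoover and Hoover\cite{HH07} took up the problem of {\em two} temperatures. They attached constrained Hamiltonian reservoirs, either Hoover-Leete kinetic or Landau-Lifshitz configurational, to Aoki and Kusnezov's $\phi^4$ chain\cite{AK}. The reservoirs kept their temperatures, but no heat passed between them. Hoover and Hoover asked for a proof of this failure. They also concluded that realistic nonequilibrium models have to be nonHamiltonian.

Later work pointed the same way. In 2012 Campisi, Zhan, Talkner, and H\"anggi\cite{CZTH} proposed the logarithmic oscillator, which has infinite heat capacity, as a Hamiltonian thermostat. It failed the heat-flow test\cite{MHE,CHZ}, and so did Nos\'e's original Hamiltonian\cite{HH13}. These simulations were taken to show that steady heat flow is incompatible with Hamiltonian mechanics\cite{HH13,HH16}. The reason offered is that heat flow shrinks phase volume, which Liouville's Theorem forbids.

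The known ways around the difficulty all give something up. Eckmann, Pillet, and Rey-Bellet\cite{EPR} proved that heat flows between Hamiltonian reservoirs, but their reservoirs are fields, with infinitely many degrees of freedom. Andersen's collisions\cite{And} are stochastic. The deterministic scattering rules of Klages, Rateitschak, and Nicolis\cite{KRN} are not Hamiltonian. Any differential equation can be made Hamiltonian by doubling all its variables, but then the particles' coordinates and momenta are no longer conjugate to one another.

We have two aims. The first is to supply the missing proof, for all four thermostat types (Theorem 1). The second and principal aim is to exhibit Hamiltonian thermostats which {\em do} conduct heat (Theorems 2 and 3). They add just two canonical pairs to the chain and leave its own Hamiltonian intact. We know of no earlier example with finitely many degrees of freedom.

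Sections II and III describe the chain and the new thermostat. Section IV collects the tools, and Sections V--VII give the results. The work is entirely analytic.

\section{The $\phi^4$ Chain and its Heat Flux}

We set the masses, the force constants, and Boltzmann's constant equal to unity. An open chain of $N\ge2$ particles has the state $X=(q,p)$ and the energy
$$
{\cal H}_0=\sum_{i=1}^N\left[\frac{p_i^2}{2}+\phi(q_i)\right]+\sum_{i=1}^{N-1}\frac{(q_{i+1}-q_i)^2}{2}\ .
$$
The {\em pure} tether is $\phi=q^4/4$. A {\em softened} tether is any smooth, even, convex $\phi$ which equals $q^4/4$ on an interval $|q|\le\Lambda$ and has $\phi''=\omega^2>0$ for all sufficiently large $|q|$. The length $\Lambda>0$ is arbitrary.

The flux from particle $i$ to particle $i+1$ is
$$
j_i=p_i(q_i-q_{i+1})\ .
$$
Let $e_i$ be the energy of the first $i<N$ particles, including the springs between them. If an outside force delivers the power $w$ to particle 1, then
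\begin{equation}
\dot e_i=w-j_i\ . \tag{1}
\end{equation}
The reservoir temperatures are $T_h\ge T_c>0$, and we write $\Delta\beta=1/T_c-1/T_h$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{A Scale-Free Logarithmic Thermostat}

A reservoir with the energy $T\ln s$ can absorb heat at a steady rate only if $s$ grows exponentially. Nos\'e's equation $\dot s=p_s/M$ is too slow for this, as Section V shows. We therefore discard the kinetic energy $p_s^2/2M$. In its place we use a coupling which looks statistically the same after any canonical squeeze, $(s,p_s)\to(s/\lambda,\lambda p_s)$. The reservoir then responds equally fast at every energy.

\subsection{The Landscape}

Describe the thermostat by the point $z=(x,y)=(-p_s,1/s)$ in the upper half plane. The element of phase area, $dx\,dy/y^2$, is that of hyperbolic geometry.

Place ``scatterers'' at the points $z_i$ of a Poisson process with unit density in this area. Give each one an amplitude $a_i$, uniform on $(-1,1)$, and a size $r_i$, uniform on $(0,1/10)$, all independently. Scatterer $i$ occupies the Euclidean disk $|z-z_i|\le r_iy_i$. Call it {\em active} if its disk touches no other disk. The ``landscape'' is
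$$
W(z)=\sum_{\rm active}a_ir_i\,b\!\left(\frac{|z-z_i|}{r_iy_i}\right)\ ,
$$
where $b(r)=e^{-1/(1-r^2)}$ for $r<1$ and $b=0$ otherwise. The function $W$ is smooth. Because $b$ and $|b'|$ are less than one,
\begin{equation}
|W|\le 1/10\ ;\qquad y|\nabla W|\le 11/10\ . \tag{2}
\end{equation}
The law of $W$ is unchanged by the maps $(x,y)\to(x_0+\lambda x,\lambda y)$, which can carry any point to any other.

The landscape is chosen once and for all, like the obstacles in a Lorentz gas. It has no dynamics. The probabilities in our derivations refer to that choice, and the motion itself is deterministic.

\subsection{The Two-Temperature Hamiltonian}

Take two independent landscapes $W_h$ and $W_c$, and put $g(q)=\frac14\tanh q$. Our Hamiltonian is
\begin{equation}
{\cal H}={\cal H}_0+R+V_h+V_c\ ;\qquad R=T_h\ln s_h+T_c\ln s_c\ ; \tag{3}
\end{equation}
$$
V_h=T_hG_hW_h(z_h)\ ;\quad V_c=T_cG_cW_c(z_c)\ ;\quad
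G_h=\epsilon\,\chi(R/T_h)\,g(q_1)\ ;\quad G_c=g(q_N)\ .
$$
We use two versions of it.

For {\em independent} thermostats, $\epsilon=1$ and $\chi\equiv1$. The two reservoirs then communicate only through the chain.

For a {\em switched} hot thermostat, $0\le\epsilon\le1$, and $\chi$ rises smoothly from 0 to 1 on the unit interval, with $0\le\chi'\le2$, and is constant on either side. We fix the energy ${\cal H}=E$. The hot coupling then turns off as ${\cal H}_0$ approaches $E$.

In both versions $\gamma\equiv\partial{\cal H}/\partial R=1+\epsilon\chi'gW_h$ lies within $1/20$ of unity. Hamilton's equations give $\dot q=p$ for every particle, Newton's equations in the interior, and bounded extra forces on the two ends. Each thermostat obeys
\begin{equation}
\{\ \dot x=Ty\,[\gamma-Gy\,\partial_yW]\ ;\ \dot y=Ty\,[Gy\,\partial_xW]\ \}\ . \tag{4}
\end{equation}
From (2) and $|G|\le1/4$ we get
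\begin{equation}
|\dot z|\le2Ty\ ;\qquad
\dot x\pm\dot y\ \ge\ Ty\left[\frac{19}{20}-\frac{11\sqrt2}{40}\right]>\frac{Ty}{2}\ . \tag{5}
\end{equation}
Thus $\dot R$ is bounded, and ${\cal H}_0$ changes by at most $C(1+|t|)$ in a time $t$. Every solution exists for all time. The heats given up by the hot reservoir and received by the cold one are
$$
Q_h(t)=-T_h\Delta\ln s_h\ ;\qquad Q_c(t)=T_c\Delta\ln s_c\ .
$$

Exact time reversibility can be arranged if desired. Replace each $W$ by a smooth function, even in $x$, which agrees with $W$ for $x\ge y$. By (5), trajectories starting with $x>y$ in both thermostats stay in that region. The results below apply to them unchanged.

\section{Three Properties of the Motion}

\subsection{Scatterers are Met Only Once}

The position of the thermostat relative to scatterer $i$ is $(\xi,\eta)=(z-z_i)/y_i$. We call the scatterer {\em in view} if both $|\xi+\eta|$ and $|\xi-\eta|$ are at most $1/2$. It is {\em behind} if one of $\xi\pm\eta$ exceeds $1/2$. Otherwise it is {\em ahead}. The ``view'' is the finite list of the values $(\xi,\eta,a,r)$ for the scatterers in view, whether active or not.

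Suppose that $z$ lies in disk $i$ and that disk $j$ touches disk $i$. Then $y_i\le11y_j/9$, so that
$$
|z-z_j|\le(2y_i+y_j)/10<y_j/\sqrt8\ .
$$
Both scatterers are therefore in view. It follows that the view determines $W$ and $y\nabla W$.

Let $Z$ consist of $X$ and the two views. At a given $E$ it also determines $R$, because $\gamma>0$. For independent thermostats the motion of $Z$ does not involve $E$.

\medskip\noindent
{\bf Lemma 1.} {\em $Z_t$ is a time-homogeneous Markov process. From any state, the probability that no new scatterer comes into view during a time $t$ is at least $c(t)>0$. If this happens for $t\ge t_0\equiv5/T_c$, both views end up empty.}

\medskip\noindent
{\em Proof.} By (5), both $\xi+\eta$ and $\xi-\eta$ increase, for every scatterer. Those behind never return, and those ahead have never been in view.

Consider the compact set of possible centers which have been in view up to time $t$. The motion up to that time depends only on the scatterers in this set. It is thus a {\em stopping set}: whether it lies inside a given compact set is decided by the scatterers in the latter. Conditional on a stopping set and its contents, a Poisson process is still Poisson outside that set\cite{Roz}. So, given the history, the scatterers ahead are Poisson. In relative coordinates their law does not depend on $z$, and by (4) neither do the equations of motion. This is the Markov property.

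The speed bound in (5) confines the centers which can come into view during a time $t$ to a ``reachable'' region. Its area is finite and independent of the state. With probability at least $c(t)$ neither reachable region contains a scatterer ahead. Finally, $\xi\pm\eta$ increase at a rate of at least $T/4$ while in view, so no scatterer stays in view longer than $4/T$. $\Box$

\subsection{Liouville's Theorem and the Second Law}

Write $\langle\cdots\rangle_Z$ for an average starting from $Z$, and put $\Sigma_t=\Delta\beta\,Q_h(t)$. Define two semigroups and a probability distribution:
$$
P_tF(Z)=\langle F(Z_t)\rangle_Z\ ;\qquad A_tF(Z)=\langle e^{-\Sigma_t}F(Z_t)\rangle_Z\ ;
$$
$$
d\pi\ \propto\ \gamma^{-1}e^{-({\cal H}_0+V_h+V_c)/T_c}\,dX\,d{\sf P}\ .
$$
Here ${\sf P}$ is the Poisson law of the views, and $\pi(F)$ will mean $\int F\,d\pi$. An overbar on a function denotes time reversal of its argument, $(p,\xi)\to(-p,-\xi)$.

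\medskip\noindent
{\bf Lemma 2.} {\em For bounded functions of $Z$,}
\begin{equation}
\pi(F_1A_tF_2)=\pi(\bar F_2P_t\bar F_1)\ ;\qquad\text{\em in particular,}\quad \pi(A_tF)=\pi(F)\ . \tag{6}
\end{equation}

\noindent
{\em Proof.} For each pair of landscapes the flow preserves $\delta({\cal H}-E)\,dX\,dx_h\,ds_h\,dx_c\,ds_c$. Multiply this measure by the probability law of the landscapes.

Let $\hat Z$ consist of $X$ and the values $(\xi,\eta,a,r)$ for {\em all} the scatterers. These values have the same Poisson law wherever the thermostats are. Use $R$ and $u=\ln s_h$ in place of $s_h$ and $s_c$, and integrate over $R$. Since $s_hs_c=\exp(R/T_c-\Delta\beta T_hu)$, the invariant measure is a constant times
\begin{equation}
d\hat\pi(\hat Z)\ \times\ e^{-\Delta\beta T_hu}\,du\,dx_h\,dx_c\ , \tag{7}
\end{equation}
where $\hat\pi$ is given by the same formula as $\pi$.

The variables $\hat Z$ have their own closed, invertible dynamics. Given $\hat Z$, the flow translates $u$ by $-Q_h/T_h$, and shifts $x_h$ and $x_c$ by amounts independent of $x_h$ and $x_c$. It multiplies the second factor in (7) by $e^{\Sigma_t}$. It must therefore multiply the first by $e^{-\Sigma_t}$:
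$$
\int e^{-\Sigma_t}F(\hat Z_t)\,d\hat\pi=\int F\,d\hat\pi\ .
$$
Choose $F(\hat Z_0)=F_1(Z_{-t})F_2(Z_0)$. Time reversal preserves $\hat\pi$ and reverses the flow, and so turns the right side into that of (6). $\Box$

\medskip
The link between thermal weights and a change of volume, which appears in (7), is familiar from Weinstein's modular theory of Poisson manifolds\cite{Wei}. Equation (6) is a fluctuation relation of the Evans-Searles type\cite{ES}. We combine it with Seifert's trajectory entropy\cite{Sei}.

Divide time into steps of length $L$. Let $Z_n$ be the state after $n$ steps and $\rho_n$ its density relative to $\pi$. If $\rho_0$ is bounded then so is every $\rho_n$, by (6). Let $\Delta\Sigma$ be the change of $\Sigma$ in the next step, and put
$$
Y_n=\Delta\Sigma+\ln\rho_n(Z_n)-\ln\rho_{n+1}(Z_{n+1})\ ;\qquad\Psi(Y)=Y+e^{-Y}-1\ge0\ .
$$
By (6), $\langle e^{-Y_n}\rangle\le\pi(A_L\rho_{n+1})=1$, so that $\langle Y_n\rangle\ge\langle\Psi(Y_n)\rangle$. Sum over $M$ steps and use $\pi(\rho_M\ln\rho_M)\ge0$:
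\begin{equation}
\langle\Sigma_{ML}\rangle\ \ge\ \sum_{n<M}\langle\Psi(Y_n)\rangle-\pi(\rho_0\ln\rho_0)\ . \tag{8}
\end{equation}
The convex function $\Psi$ vanishes only at zero. Two routes between the same states, with different $\Delta\Sigma$, cannot both have $Y_n=0$. This is how we shall obtain strict inequalities.

\subsection{Steering the Chain from One End}

Let $t_1=3t_0$, and let $X^*$ be the state which the {\em isolated} chain reaches from $X$ in the time $t_1$. Let $\nu$ be the uniform probability distribution on $\{{\cal H}_0\le e_0\}$, with both views empty.

\medskip\noindent
{\bf Lemma 3.} {\em Fix an energy bound $E_1$, and suppose that ${\cal H}_0(X)\le E_1$.}

{\em (a) Start with empty views. Consider the event that during the time $t_1$ only the cold thermostat meets scatterers, and that both views end up empty. On this event the distribution of the final chain state $X'$ is at least $c\,dX'$ on a ball $|X'-X^*|<d_0$. For independent thermostats the same holds with ``hot'' in place of ``cold''.}

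{\em (b) Start with any views. For every sufficiently small $e_0$, and then every sufficiently large $t$, there is an $\alpha>0$ such that $P_t(Z,\cdot)\ge\alpha\nu$.}

{\em The constants $c$, $d_0$, and $\alpha$ do not depend on the starting state or on $\epsilon$.}

\medskip\noindent
{\em Proof.} (a) Require the hot reachable region to be empty. Then $V_h=0$ and $\gamma=1$ along the trajectory, and $\epsilon$ plays no part. By scale invariance we may start from $z_c=(0,1)$.

Let ${\bf e}(t)$ be the linear response of $X^*$ to a unit impulse given to particle $N$ at time $t$. These vectors, for $t_0<t<2t_0$, span the chain's phase space. Otherwise a nonzero solution $\delta X(t)$ of the linearized equations would have zero symplectic product with all of them. That product is conserved and equals $\pm\delta q_N(t)$. But if $\delta q_N$ vanishes on an interval, the linearized equations give $\delta q_{N-1}=0$, then $\delta q_{N-2}=0$, and so on down the chain. This propagation from one end is the mechanism used in Ref.~\onlinecite{EPR}.

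Choose $2N$ times $\tau_k$ in that interval for which the ${\bf e}(\tau_k)$ are independent. Put scatterers of a common small size $r$ at the points $(T_c\tau_k,1)$ of the free path. They are all active, start ahead, and end behind. When their amplitudes vanish, $X'=X^*$ and
$$
\frac{\partial X'}{\partial a_k}=-T_c\int r\,b\big(T_c|t-\tau_k|/r\big)\,g'(q_N(t))\,{\bf e}(t)\,dt\ .
$$
Divided by $r^2$, this tends to a nonzero multiple of ${\bf e}(\tau_k)$ as $r\to0$. Fix $r$ so small that the matrix $\partial X'/\partial a$ is invertible.

By the inverse function theorem, small amplitudes map onto a ball about $X^*$, with a bounded Jacobian. This remains true, uniformly, for nearby $X$, centers, and sizes. On the event that the cold reachable region holds exactly $2N$ such scatterers, their parameters have a joint density bounded below. This proves (a) locally in $X$, and compactness makes the constants uniform. The argument for the hot end is the same.

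(b) Empty both views, using Lemma 1. The energy is then at most some $E_2$. Take $d_0$ from (a) for this bound. Take $e_0<E_2$ so small that $\{{\cal H}_0\le e_0\}$ has diameter less than $d_0$. Choose $\lambda<1$ with $|\lambda X-X|<d_0/2$ whenever ${\cal H}_0(X)\le E_2$.

Convexity gives ${\cal H}_0(\lambda X^*)\le\lambda{\cal H}_0(X)$. By landing in a small ball of fixed radius about $\lambda X^*$ we achieve, with probability bounded below,
$$
{\cal H}_0(X')\le\lambda{\cal H}_0(X)+(1-\lambda)e_0/2\ .
$$
A fixed number of such steps brings the energy below $e_0$. After one more step the distribution dominates a multiple of $\nu$. Any remaining time can be spent without meeting scatterers, because the isolated chain preserves $\nu$. $\Box$

\medskip
By (b), any stationary distribution dominates a multiple of $\nu$ for all small $e_0$. No two of them can be mutually singular. Hence there is {\em at most one} stationary distribution, and if it exists it is ergodic.

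\section{Results with the Earlier Hamiltonian Thermostats}

In the earlier work a Newtonian region lies between two reservoirs of $n$ particles each. A Hoover-Leete reservoir replaces its kinetic energy $K(p)$ by $2\sqrt{K_0K(p)}$. A Landau-Lifshitz reservoir has a holonomic constraint on its configurational temperature $T_{\rm con}$. The logarithmic oscillators are regularized, with potentials $(T/2)\ln(s^2+\delta^2)$. With Nos\'e reservoirs,
$$
{\cal H}=U+\#(T_h\ln s_h+T_c\ln s_c)\ ;\qquad
U=\Phi+K_{\rm Newton}+\sum_{h,c}\left[\frac{K(p)}{s^2}+\frac{p_s^2}{2M}\right]\ ,
$$
where $\Phi\ge0$ is the chain's potential energy and $\#$ is a positive constant.

\medskip\noindent
{\bf Theorem 1.} {\em Let $j$ be the flux in a bond joining two Newtonian particles. With Hoover-Leete, Landau-Lifshitz, or regularized logarithmic reservoirs, $\int_0^tj\,dt$ is bounded on every trajectory. With Nos\'e reservoirs it is $O(\ln t)$, as $t\to\infty$ through the integers, for almost every initial condition whose trajectory exists for all $t>0$.}

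\medskip\noindent
{\em Proof.} Let $e$ be the sum of all the terms of ${\cal H}$ on the hot side of the bond. Then $\dot e=-j$. This includes the Landau-Lifshitz case, where the power of the constraint forces is proportional to $\dot T_{\rm con}=0$. In the first three cases every term of ${\cal H}$ is bounded below, so energy conservation bounds $e$. For the rings of Ref.~\onlinecite{HH07} the same argument applies to the sum of the two fluxes leaving the hot side.

Nos\'e's logarithms are not bounded below. In that case choose the initial condition uniformly from a compact box, on which ${\cal H}\le E$. By Liouville's Theorem the phase-space density stays bounded.

In the region where ${\cal H}\le E$ and $s_h,s_c\le S$, with $S\ge2$, write $s=Se^{-\ell}$ and use $p/s$ for the reservoir momenta. The volume element becomes
$$
S^{2n+2}e^{-(n+1)(\ell_h+\ell_c)}\,d\ell_h\,d\ell_c\,d\Omega\ ,
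$$
where $U$ depends only on the remaining variables $\Omega$. Also $U\le E+\#T_h(\ell_h+\ell_c)$. With $\lambda=1/(2\#T_h)$ this gives $e^{\lambda U}\le Ce^{-\lambda U}e^{\ell_h+\ell_c}$. Integrating, we find at every time
\begin{equation}
\langle e^{\lambda U}I\rangle\le CS^{2n+2}\ , \tag{9}
\end{equation}
where $I$ indicates that the trajectory exists and has $s_h,s_c\le S$ at that time.

Jensen's inequality turns (9) into $\langle UI\rangle\le C\ln S$. Now $|\dot s|\le C(1+U)$. So, for large $S$, the probability that either $s$ reaches $S$ by time $t$ is at most $Ct(\ln S)/S$. With $S=t^3$ these probabilities are summable over the integers $t$. By (9), so are the probabilities that $I=1$ and $U>C'\ln t$, provided that $C'$ is large.

The Borel-Cantelli lemma now gives, almost surely, $s_h,s_c\le t^3$ and $U\le C'\ln t$ at all large integer times. Energy conservation gives $\ln s_h\ge-C\ln t$ as well. Hence $e=O(\ln t)$. $\Box$

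\section{Results with Two Independent Scale-Free Thermostats}

\noindent
{\bf Theorem 2.} {\em Take softened tethers, independent thermostats, any $N\ge2$, and any $T_h\ge T_c>0$. There is a constant $J$ such that, for almost every pair of landscapes and Lebesgue-almost every initial condition,}
$$
\lim_{t\to\infty}\frac{Q_h}{t}=\lim_{t\to\infty}\frac{Q_c}{t}
=\lim_{t\to\infty}\frac1t\int_0^tj_i\,dt=J\qquad(1\le i<N)\ .
$$
{\em If $T_h>T_c$, then $J>0$. If $T_h=T_c$, time averages are given by $\pi$. The velocities are then Maxwellian, and the chain, sampled at the times when $W_h=W_c=0$, has exactly Gibbs' canonical distribution.}

\medskip
The proof has three steps. A very energetic chain shakes the thermostats and loses heat to them. That gives a steady state. The inequality (8) then fixes the sign of $J$.

\subsection{A Shaken Thermostat Absorbs Heat}

Consider the unit-energy motions $\hat q(t)$ of the harmonic chain with tethers $\omega^2q^2/2$. They form a compact family, invariant under time shifts. In each motion an end displacement is a finite sum of sinusoids with nonzero frequencies. It cannot vanish identically, for then the whole chain would be at rest. It therefore has isolated zeros and takes both signs at arbitrarily late times. By compactness there is an $L$ such that it always changes sign between $t_0$ and $L-t_0$.

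Drive a single thermostat, starting with an empty view, by the {\em prescribed} coupling $G(t)=\frac14\,{\rm sign}\,\hat q_{\rm end}(t)$. We claim that, uniformly over the family,
\begin{equation}
\langle\Delta\ln s\rangle\ge ct-C\ . \tag{10}
\end{equation}

The driven flow obeys (5), so the view is a time-inhomogeneous Markov process, and it can be emptied as in Lemma 1. The flow also preserves the area $dx\,ds=s\,dx\,d\ln s$. The volume argument of Lemma 2 gives the second identity in (6), and therefore (8), with ${\sf P}$ in place of $\pi$ and $\Delta\ln s$ in place of $\Sigma$.

At the start of each step of length $L$ the view is empty with probability at least $c$. There are then two routes to an empty view at the end of the step. On the first no scatterer is met, and $\Delta\ln s=0$.

On the second just one scatterer is met. Center it on the free path at a sign change of $G$. Make it so small that it is crossed during no other sign change, and give it a small nonzero amplitude. Between sign changes $\ln s+GW$ is conserved. So $\Delta\ln s=\pm W/2\neq0$, with $W$ evaluated at the instant of the sign change.

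The solution of (4) depends continuously on the scatterer and on $G\in L^1(0,L)$, and $G$ depends continuously on $\hat q$. By compactness the second route has probability at least $c$, with $|\Delta\ln s|\ge c$, throughout the family.

The density terms in $Y_n$ are the same for both routes. Thus $|Y_n|$ is bounded away from zero with probability bounded below. So $\langle\Psi(Y_n)\rangle\ge c$, and (8) gives (10).

\subsection{The Steady State}

Return to the Hamiltonian (3), and fix $t$. Take a sequence of initial states with empty views and ${\cal H}_0\to\infty$. The anharmonic part of the tether force is bounded, as are the thermostat forces. So, along a subsequence, $q/\sqrt{{\cal H}_0(0)}$ converges to one of the motions $\hat q$, uniformly on $[0,t]$ and for every pair of landscapes.

The couplings $g(q_1)$ and $g(q_N)$ then converge to the prescribed couplings above, except at finitely many times. By Gronwall's inequality the thermostat trajectories converge too. Bounded convergence and (10) give
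\begin{equation}
\liminf_{{\cal H}_0\to\infty}\ \langle R(t)-R(0)\rangle_Z\ \ge\ ct-C\ . \tag{11}
\end{equation}

For arbitrary initial views let $\theta$ be the first multiple of $t_0$ at which both views are empty. Lemma 1 gives $\langle\theta\rangle_Z\le C$. Up to that time $R$ changes by at most $C\theta$. If $\theta\le t$ the chain's energy is still large, and (11) applies to the time remaining. Hence (11) holds uniformly in the initial views, with a larger $C$ which is still independent of $t$.

The potentials $V_h$ and $V_c$ are bounded. We can therefore fix a time $t_*$ over which $\langle\Delta{\cal H}_0\rangle_Z\le-1$ whenever ${\cal H}_0$ is large enough. The change $\Delta{\cal H}_0$ over this time is bounded. So, for small $\lambda>0$, the function ${\cal V}=e^{\lambda{\cal H}_0}$ satisfies
$$
P_{t_*}{\cal V}\le(1-\lambda/2){\cal V}+C\ .
$$

We use Harris' theorem in the following form\cite{HM11}. Suppose that a Markov kernel satisfies $P{\cal V}\le\vartheta{\cal V}+C$, with ${\cal V}\ge0$ and $\vartheta<1$. Suppose also that $P(Z,\cdot)\ge\alpha\nu$ on $\{{\cal V}\le M\}$ for some $M>2C/(1-\vartheta)$. Then it has a unique stationary distribution $\mu$, with $\mu({\cal V})<\infty$, and its iterates converge to $\mu$ in total variation from every state.

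Taking powers of $P_{t_*}$ leaves the ratio $C/(1-\vartheta)$ unchanged. By Lemma 3(b) the theorem applies to a high enough power. Uniqueness makes $\mu$ stationary for every $P_t$.

By Birkhoff's theorem, time averages converge almost surely to $\mu$ averages if we start from $\mu$. Their convergence is unaffected by a time shift. Convergence in total variation therefore extends the conclusion to every starting state. Fubini's theorem converts this into the statement for almost every fixed pair of landscapes.

All the energies are $\mu$-integrable. Equation (1) gives $\mu(j_i)=\mu(w)$. Equation (4) gives $\dot V_h=\dot Q_h-w$, and by definition $\dot R=\dot Q_c-\dot Q_h$. So all the limits in Theorem 2 have a common value $J$. If $T_h=T_c$ then $A_t=P_t$, and (6) shows that $\mu=\pi$.

\subsection{The Flux is Positive}

Let $T_h>T_c$. Apply (8) with $\rho_0=1$ and with steps of length $t_1$. Convergence to $\mu$ and Lemma 3(b) show that at all late steps the distribution dominates $c\nu$. Take $e_0$ small enough that both the hot and the cold versions of Lemma 3(a) connect any two states $X$ and $X'$ in $\{{\cal H}_0\le e_0\}$.

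On the cold route $\Delta\Sigma=0$. On the hot route energy conservation gives
$$
\Delta\Sigma=\sigma(X,X')\equiv\Delta\beta\,[{\cal H}_0(X')-{\cal H}_0(X)]\ .
$$
Again the density terms in $Y_n$ agree for the two routes. At all late steps, therefore,
$$
\langle\Psi(Y_n)\rangle\ \ge\ c\iint\min_Y\big[\Psi(Y)+\Psi(Y+\sigma)\big]\,d\nu(X)\,d\nu(X')\ >\ 0\ .
$$
The right side does not depend on $n$. So (8) gives $\Delta\beta\langle Q_h(t)\rangle\ge ct-C$. Because $Q_h/t$ is bounded and tends to $J$, we have $J>0$. This completes the proof of Theorem 2. $\Box$

\section{Results with Pure Tethers and a Switched Hot Thermostat}

With pure quartic tethers a very energetic particle vibrates too rapidly to share its energy efficiently\cite{HM09}. Even with Langevin reservoirs the existence of a steady state for long chains of this type has not, to our knowledge, been proved\cite{GLM}. The switch $\chi$ lets us avoid that problem. It can pass some energy directly between the reservoirs, so we must now distinguish the flux in the chain from the total heat transfer.

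\medskip\noindent
{\bf Theorem 3.} {\em Take pure tethers, a switched hot thermostat, any $N\ge2$, any $T_h>T_c>0$, and any $E>0$. For each sufficiently small $\epsilon>0$ there are constants $J$ and $J'$ with the following property. For almost every pair of landscapes and almost every initial condition with ${\cal H}=E$, every $j_i$ has the time average $J$, and both $Q_h/t$ and $Q_c/t$ tend to $J'$. Moreover}
$$
\lim_{E\to\infty}\lim_{\epsilon\to0}\frac{J}{\epsilon^2}
=\lim_{E\to\infty}\lim_{\epsilon\to0}\frac{J'}{\epsilon^2}
=\kappa\left(\frac1{T_c}-\frac1{T_h}\right)\ ;
$$
\begin{equation}
\kappa=T_h^2\int_0^\infty\langle\dot g(0)\dot g(t)\rangle_0\,\langle W_h(0)W_h(t)\rangle_0\,dt\ >\ 0\ . \tag{12}
\end{equation}
{\em Here $g=g(q_1)$, and $\langle\cdots\rangle_0$ is the stationary average at $\epsilon=0$.}

\medskip
In particular, by choosing $E$ large and then $\epsilon$ small we obtain $J>0$, with $J/J'$ as close to unity as we please.

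\subsection{The Stationary Density}

We have $\dot Q_h=\epsilon v$, where $v=T_h^2\chi g\,y\,\partial_xW_h$. This vanishes outside the set ${\cal K}=\{{\cal H}_0\le E+T_h\}$. Therefore
$$
|\dot\Sigma|\le\delta\,1_{\cal K}\ ;\qquad\delta=\epsilon\,\Delta\beta\,T_h^2\ .
$$
For $\delta<1$ define $B=\int_0^\infty e^{-t}A_t\,dt$ and $k=B1_{\cal K}$. Then $\pi(BF)=\pi(F)$, by (6). The identity
\begin{equation}
A_t1=1-\int_0^tA_{t'}\dot\Sigma\,dt' \tag{13}
\end{equation}
gives $|B1-1|\le\delta k$.

Apply Lemma 3(b) to ${\cal K}$, at a fixed time $m$. For $F\ge0$ it gives
$$
BF\ \ge\ e^{-m}BA_mF\ \ge\ \alpha_0\,k\,\nu(F)\ ;\qquad\alpha_0=\alpha e^{-2m}\ .
$$
Following Nummelin\cite{Num}, subtract this lower bound. The operator $B_0F=BF-\alpha_0k\,\nu(F)$ is positive, and
\begin{equation}
(\alpha_0-\delta)k\ \le\ 1-B_01\ \le\ (\alpha_0+\delta)k\ . \tag{14}
\end{equation}
The constant $\alpha_0$ does not depend on $\epsilon$, so we may take $\delta\le\alpha_0/2$. Put
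$$
f=\alpha_0\sum_{n=0}^\infty B_0^nk\ .
$$
The left inequality in (14) bounds this sum by a telescoping one, and gives $f\le\alpha_0/(\alpha_0-\delta)$. Also
$$
f=B_0f+\alpha_0k=Bf+\alpha_0k\,[1-\nu(f)]\ .
$$
Integrate against $\pi$. Since $\pi(k)=\pi({\cal K})>0$, we find $\nu(f)=1$ and $Bf=f$. Differentiating $A_tf=e^t\int_t^\infty e^{-t'}A_{t'}f\,dt'$ then shows that $A_tf=f$. By (6),
$$
d\mu=\bar f\,d\pi/\pi(f)
$$
is stationary. It is unique and ergodic, by Section IV\,C.

For a lower bound let $f_0=\alpha_0/(\alpha_0+\delta)$. The right inequality in (14) gives $f_0-f\le B_0(f_0-f)$. The positive part $F=(f_0-f)_+$ therefore satisfies
$$
F\le BF-\alpha_0k\,\nu(F)\ .
$$
Integration against $\pi$ gives $\nu(F)=0$, and $BF=F$ almost everywhere. Uniqueness of the stationary distribution makes $F$ a multiple of $f$. That multiple is zero, because $\nu$ has a density relative to $\pi$ and $\nu(f)=1$. Almost everywhere, then,
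\begin{equation}
\frac{\alpha_0}{\alpha_0+\delta}\ \le\ f\ \le\ \frac{\alpha_0}{\alpha_0-\delta}\ . \tag{15}
\end{equation}

So $\mu$ and $\pi$ have the same null sets, and the energies are $\mu$-integrable. Birkhoff's theorem, the product form (7), and Fubini's theorem give the time averages asserted in Theorem 3. Their values are $J=\mu(w)$ and $J'=\epsilon\mu(v)$.

\subsection{The Weak-Coupling Flux}

Write $f/\pi(f)=1+\epsilon\psi$. By (15), $\psi$ is bounded uniformly in $\epsilon$. Write also $w=\epsilon\tilde w$, where $\tilde w=-T_h\chi W_h\dot g$. Both $\tilde w$ and $v$ are odd under time reversal, while $\pi$ is even. Hence
\begin{equation}
J=-\epsilon^2\pi(\tilde w\psi)\ ;\qquad J'=-\epsilon^2\pi(v\psi)\ . \tag{16}
\end{equation}
From $A_tf=f$ and (13),
\begin{equation}
\psi-A_t\psi=-\Delta\beta\int_0^tA_{t'}v\,dt'\ . \tag{17}
\end{equation}

Let $\epsilon\to0$ at fixed $E$, and let $\psi_0$ be any weak-$*$ limit point of $\psi$. The density of $\pi$ relative to its limit $\pi_0$ tends uniformly to one, and $\chi$, as a function of $Z$, converges uniformly.

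For a bounded continuous test function $F$, the functions $P_tF$ converge boundedly and almost everywhere to their values $P_t^0F$ at $\epsilon=0$. Indeed trajectories depend continuously on $\epsilon$, and almost surely no scatterer lies on the edge of a limiting view at time $t$. We can therefore test (17) against $F$, move $A_t$ onto $F$ by (6), and pass to the limit:
$$
\psi_0-P^0_t\psi_0=-\Delta\beta\int_0^tP^0_{t'}v\,dt'\ .
$$

At $\epsilon=0$ the hot thermostat moves freely and has no effect on the chain. After the time $t_0$ all the scatterers in its view are new, and their amplitudes have mean zero. Thus $P_t^0v=0$ for $t\ge t_0$, and $-\Delta\beta\int_0^{t_0}P^0_tv\,dt$ solves the limiting equation. By ergodicity at $\epsilon=0$ it differs from $\psi_0$ by a constant. Constants drop out of (16), so that
$$
\frac{J}{\epsilon^2}\to\Delta\beta\int_0^{t_0}\langle\tilde w(0)v(t)\rangle_0\,dt\ ;\qquad
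\frac{J'}{\epsilon^2}\to\Delta\beta\int_0^{t_0}\langle v(0)v(t)\rangle_0\,dt\ .
$$

Now let $E\to\infty$. The process at $\epsilon=0$ does not depend on $E$, and $\chi\to1$ boundedly. So $\tilde w\to-T_hW_h\dot g$ and $v\to T_hg\dot W_h$, where $g(t)$ and $W_h(t)$ are independent stationary processes. Put
$$
\Gamma(t)=\langle g(0)g(t)\rangle_0\ ;\qquad D(t)=T_h^2\langle W_h(0)W_h(t)\rangle_0\ .
$$
Both functions are even and twice continuously differentiable, and $D$ vanishes for $|t|\ge t_0$. The two integrals above tend to $\int_0^\infty\dot\Gamma\dot D\,dt$ and $-\int_0^\infty\Gamma\ddot D\,dt$. Integration by parts turns each of them into $-\int_0^\infty\ddot\Gamma D\,dt$, which is $\kappa$.

It remains to show that $\kappa>0$. By Bochner's theorem, $2\kappa$ is the integral of the Fourier transform of $D$ against the spectral measure of $\dot g$. That measure is nonzero, because $\dot g=g'(q_1)p_1$. The signal $W_h(t)$ is a sum of pulses with independent centered amplitudes. So the transform of $D$ is a positively weighted integral of the squared moduli of the transforms of single pulses.

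At any given frequency every sufficiently short pulse has a nonzero transform, because $b\ge0$. Scatterers of every size are active with positive probability. The transform of $D$ is therefore positive everywhere, and $\kappa>0$. This completes the proof of Theorem 3. $\Box$

\section{Conclusions}

The Hamiltonian thermostats tested since 2007 fail for two specific reasons. The constrained and regularized reservoirs have only a finite amount of energy to give. Nos\'e's reservoirs have an unlimited amount, but cannot exchange it at a steady rate. A logarithmic reservoir with a scale-free coupling has neither defect. Two such reservoirs, with one degree of freedom apiece, drive heat through a Newtonian chain indefinitely.

The factorization (7) shows why Liouville's Theorem is no obstacle. The variables which describe the chain and the thermostats' surroundings do contract, at the mean rate
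$$
\frac{\langle\dot Q_c\rangle}{T_c}-\frac{\langle\dot Q_h\rangle}{T_h}\ ,
$$
just as the argument of Ref.~\onlinecite{HH16} requires. The remaining three variables expand at exactly the same rate. Scale invariance keeps that expansion from affecting the chain, which can therefore reach a steady state although the full phase point never recurs.

The construction has limits. The landscapes contain infinitely many fixed random parameters, and the theorems concern almost every choice of them. For pure quartic tethers we needed both the switch and a weak hot coupling. We have established the sign of the flux for every $N$, but not its dependence on $N$, so nothing here proves Fourier's law. It would be interesting to know whether a landscape which is periodic in the hyperbolic plane conducts as well. Such a landscape could be specified by finitely many numbers.

\end{document}
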